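# Trapping with biased diffusion: closed-form densities, a nearest neighbor transition and the mobile impenetrable trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reaction $A+B\to B$ on a line with a single trap, when particles and trap both diffuse with a drift. For penetrable and impenetrable traps we obtain the laboratory density in closed form, for all values of the parameters. We show that the tail of the stationary nearest neighbor distance has a transition that the usual approximation misses. For perfect and for impenetrable traps we find its exact asymptotics below, at and above the transition. We also let the impenetrable trap recoil from the particles. For this many-body problem we derive the exact velocity, the diffusion coefficient and the fluctuations of the absorbed number.

## I. Introduction

A single trap in a gas of diffusing particles is the basic setting of Smoluchowski's theory of reaction rates. Condat, Sibona and Budde [1] treated a fixed impenetrable trap in a biasing field. Sánchez [2] let both species diffuse and drift, and found the mean density around a penetrable trap.

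That work left three problems open.

(a) The laboratory density was given as a Fourier–Laplace transform. It was inverted completely only for a perfect trap with equal diffusivities and opposite drifts.

(b) The nearest neighbor distance was approximated, following Ref. [3], as if the particles were independent in the trap frame. In fact the motion of the trap correlates them, a difficulty already met without bias [4]. An exact gap law with a mobile trap is known for a different reaction, reversible coalescence [5].

(c) The mobile impenetrable trap was set aside as a nontrivial generalization.

We address all three. Equations (11) and (12) give the laboratory density for every parameter value. Equations (17)–(19) give the exact nearest neighbor tail, and show that the approximation has the wrong decay rate when $n_0D_B>|v_A-v_B|$. Equations (25)–(27) give the long-time behavior of an impenetrable trap that is pushed back by the particles.

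The work closest to the last result is that of Wang [6], on a driven particle in an exclusion process with removals. He found a speed of the same form as ours, as well as a large deviation principle. His particle jumps in one direction only, and his central limit theorem requires a large speed. Our trap moves in both directions, any nonzero bias is allowed, and the covariances are explicit.

Section II defines the traps. Sections III and IV treat the density in the trap and laboratory frames. Section V concerns the nearest neighbor distance and Sec. VI the recoiling trap. Section VII contains our conclusions.

## II. The model

Initially the trap is at the origin and the particle positions $y_i$ form a Poisson process of density $n_0$. The free trajectory $\epsilon(t)$ of the trap is a Brownian motion with diffusivity $D_B>0$ and drift $v_B$. The free displacements $\xi_i(t)$ of the particles have diffusivity $D_A>0$ and drift $v_A$. All these objects are independent. We write

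$$
D=D_A+D_B,\qquad v=v_B-v_A,\qquad g_d(y)=\frac{e^{-y^2/4dt}}{\sqrt{4\pi dt}} .
$$

In Ref. [2], $D$ and $v$ are called $D_1$ and $-v_r$. We use $\langle\cdot\rangle$ for the full average, and $\langle\cdot\rangle_A$ for the average over one particle path at fixed $\epsilon$. The standard normal distribution function and density are $\Phi$ and $\varphi$.

For a *penetrable* trap the density at fixed $\epsilon$ obeys the equation of Ref. [2],

$$
\partial_tN=D_A\partial_x^2N-v_A\partial_xN-\gamma\,\delta(x-\epsilon(t))\,N. \tag{1}
$$

For an *impenetrable* trap each particle keeps its side $\chi_i=\operatorname{sign}y_i$. The positions of the trap and of the surviving particles are

$$
X=\epsilon-\theta\sum_i\chi_i\ell_i,\qquad x_i=y_i+\xi_i+(1-\theta)\chi_i\ell_i,\qquad \chi_i(x_i-X)\ge0 . \tag{2}
$$

The push $\ell_i(t)$ starts at zero, is continuous and nondecreasing, and grows only when $x_i=X$. Particle $i$ is absorbed when $\ell_i$ reaches an independent exponential threshold $\zeta_i$ of mean $m=D/\gamma$. This is the usual local time form of the radiative boundary condition (see, e.g., Ref. [7]), with absorbed flux equal to $\gamma$ times the contact density.

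The parameter $\theta\in[0,1)$ is the share of the push taken by the trap. For $\theta=0$ the trap is unaffected by the particles, as in Eq. (1). For $\theta=D_B/D$ each partner yields in proportion to its mobility, which is the ordinary hard-core collision. When $\gamma=\infty$ all these models reduce to the *perfect* trap.

Until Sec. VI we take $\theta=0$. Given $\epsilon$, the particles are then independent for both kinds of trap, so the survivors form a Poisson process. For the impenetrable trap its intensity is found as follows. Let

$$
H=\max_{s\le t}[\epsilon(s)-\xi(s)],\qquad U=H+\xi(t).
$$

By Skorokhod's reflection formula, a particle starting at $y>0$ has $\ell(t)=(H-y)_+$. If $y>H$, it is at $y+\xi(t)>U$. If $y<H$, it is at $U$ and is alive with probability $e^{-(H-y)/m}$. Integrating over $y$, the mean number of survivors in $(\epsilon(t),x]$ is

$$
n_0\left\langle (x-U)_+ + m\,(1-e^{-H/m})\,\mathbf 1_{U\le x}\right\rangle_A . \tag{3}
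$$

The left side follows by reflection.

## III. Density in the trap frame

Let $R=U-\epsilon(t)$. By the reflection principle, the joint density of $(H,R)$ at $(h,x)$ is $-2g_D'(h+x)\,e^{v(h-x)/2D-v^2t/4D}$. We differentiate Eq. (3) in $x$, average with this density and integrate by parts in $h$. For $x>0$ the mean density around the impenetrable trap is

$$
\begin{aligned}
\frac{\tilde n(x,t)}{n_0}={}&1-\frac12\operatorname{erfc}\frac{x+vt}{\sqrt{4Dt}}
+\frac{v-\gamma}{2\gamma}\,e^{-vx/D}\operatorname{erfc}\frac{x-vt}{\sqrt{4Dt}}\\
&+\frac{2\gamma-v}{2\gamma}\,e^{(\gamma-v)(x+\gamma t)/D}\operatorname{erfc}\frac{x+(2\gamma-v)t}{\sqrt{4Dt}} .
\end{aligned}\tag{4}
$$

For $x<0$ one changes $(x,v)$ to $(-x,-v)$. As expected, this is the solution for a fixed trap, the case of Ref. [1], with the relative diffusivity and drift.

The mean hides large fluctuations. Take $v>0$ and reverse time, setting

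$$
Y(s)=\epsilon(t-s)-\epsilon(t)+v_As,\qquad W(s)=\xi(t-s)-\xi(t)+v_As .
$$

Then $Y$ has diffusivity $D_B$ and drift $-v$, while $W$ has diffusivity $D_A$ and no drift. Moreover $R=\max_{s\le t}[Y(s)-W(s)]$. As $t\to\infty$, $H$ diverges and $R$ tends to

$$
M=\sup_{s\ge0}\,[Y(s)-W(s)]. \tag{5}
$$

Thus the stationary density at distance $x$ ahead of a perfect trap is $n_0[1-w(x)]$, with the random depletion $w(x)=\langle\mathbf 1_{M>x}\rangle_A$. For every $q>0$,

$$
\lim_{x\to\infty}\frac{\ln\langle w^q\rangle}{x}=-\frac{qv}{D_A+qD_B},\qquad
\lim_{x\to\infty}\frac{\ln w}{x}=-\frac{v}{D_A}\quad\text{almost surely}. \tag{6}
$$

For the upper bounds take $0<\lambda<v/D_A$. The variable $h_\lambda=\sup_s[Y(s)+\lambda D_As]$ is exponential with rate $(v-\lambda D_A)/D_B$, and $\sup_s[-W(s)-\lambda D_As]$ is exponential with rate $\lambda$. Hence $w\le e^{-\lambda(x-h_\lambda)}$. The factor $e^{q\lambda h_\lambda}$ has finite mean whenever $\lambda<v/(D_A+qD_B)$, and both bounds follow.

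For the lower bounds keep only $s=x/v$ in Eq. (5), and write $Y(x/v)=-x+\beta$. Then $w\ge\langle\mathbf 1_{-W(x/v)>2x-\beta}\rangle_A$. Almost surely $\beta=o(x)$, which gives the second limit. Now put $d=D_A+qD_B$. The event $\beta\ge2xqD_B/d$ has probability $e^{-vxq^2D_B/d^2+o(x)}$, and on it $w\ge e^{-vxD_A/d^2+o(x)}$. This gives the first limit.

The case $q=1$ is the decay length $D/v$ of Ref. [2], and $q=2$ is a joint ruin problem studied in finer detail in Ref. [8]. Equation (6) shows that the far part of the mean profile comes from rare trap trajectories. A typical profile has the shorter length $D_A/v$.

## IV. Density in the laboratory frame

Consider the process $J(s)=\epsilon(s)+\xi(t)-\xi(s)$ for $0\le s\le t$. The endpoints of $x-J$,

$$
a=x-\xi(t),\qquad b=x-\epsilon(t),
$$

are independent Gaussian variables. Given them, $J$ is a Brownian bridge with diffusivity $D$. For $D_A=D_B$ this is Slepian's process with a linear trend [9,10].

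For the penetrable trap, the Feynman–Kac formula gives $n/n_0=\langle\exp[-\gamma\int_0^t\delta(x-J(s))\,ds]\rangle$. The average over the bridge is the propagator of a delta potential [11] divided by the free propagator. Therefore

$$
\frac{n(x,t)}{n_0}=1-\frac{\gamma}{2D}\int_0^\infty dl\,e^{-\gamma l/2D}\left\langle\frac{g_D(|a|+|b|+l)}{g_D(a-b)}\right\rangle . \tag{7}
$$

For the impenetrable trap we use $U=\max J$. Given the endpoints, $\Pr(U\le x)=(1-e^{-ab/Dt})\mathbf 1_{a,b>0}$, and $H=a$ when $U=x$. Equation (3) and its mirror image give

$$
\frac{n(x,t)}{n_0}=\left\langle\mathbf 1_{ab>0}\left[1-e^{-ab/Dt}+\frac{|a|+|b|}{\gamma t}\left(1-e^{-\gamma|a|/D}\right)e^{-ab/Dt}\right]\right\rangle . \tag{8}
$$

Both averages reduce to one function. Put $D_c=D_AD_B/D$ and $x_c=x-(D_Bv_A+D_Av_B)t/D$, and define

$$
G(\lambda,e;\lambda',e')=e^{-v^2t/4D}\int_0^\infty\!\!\int_0^\infty dy\,dy'\,
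\exp\!\Big[-\frac{\lambda y+\lambda'y'}{2D}\Big]\,g_D(y+y')\,g_{D_c}(ey+e'y'-x_c). \tag{9}
$$

It is symmetric in its two pairs of arguments. For $e<e'$, set $\nu=(\lambda'-\lambda)/(e'-e)$, $\omega=\lambda-\nu e$ and $\bar c=x_c-\nu D_ct/D$. Change variables to $s=y+y'$ and $c=ey+e'y'$, so that $\lambda y+\lambda'y'=\omega s+\nu c$. Completing the squares leaves the probability of $es<c<e's$, for independent Gaussians with means $-\omega t$, $\bar c$ and variances $2Dt$, $2D_ct$. Thus

$$
\begin{aligned}
G={}&\frac{1}{e'-e}\exp\!\left[\frac{(\omega^2-v^2)t}{4D}-\frac{\nu x_c}{2D}+\frac{\nu^2D_ct}{4D^2}\right]\\
&\times\Phi_2\!\left(\frac{\bar c+e\omega t}{\sqrt{2td_e}},\,-\frac{\bar c+e'\omega t}{\sqrt{2td_{e'}}};\,-\frac{D_c+ee'D}{\sqrt{d_ed_{e'}}}\right).
\end{aligned}\tag{10}
$$

Here $d_e=D_c+e^2D$, and $\Phi_2(\cdot,\cdot\,;\rho)$ is the standard bivariate normal distribution function with correlation $\rho$.

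For signs $\chi,\chi'=\pm1$ introduce three pairs $(\lambda_j,e_j)$,

$$
(\lambda_1,e_1)=(-\chi v,\chi D_B/D),\qquad(\lambda_2,e_2)=(\chi'v,\chi'D_A/D),\qquad(\lambda_3,e_3)=(\gamma,0).
$$

Write $G_{jk}=G(\lambda_j,e_j;\lambda_k,e_k)$ and $r=\chi D_B-\chi'D_A$. The density for the penetrable trap is

$$
\frac{n(x,t)}{n_0}=1-\gamma\sum_{\chi,\chi'}\frac{\chi'D_A\,G_{23}-\chi D_B\,G_{13}+r\,G_{12}}{\gamma r-\chi\chi'vD}. \tag{11}
$$

For the impenetrable trap it is

$$
\frac{n(x,t)}{n_0}=1-\sum_{\chi,\chi'}G_{12}+\frac{2D}{\gamma t}\sum_{\chi=\chi'}(\partial_{\lambda_1}+\partial_{\lambda_2})\left[G(\lambda_1+2\gamma,e_1;\lambda_2,e_2)-G_{12}\right]. \tag{12}
$$

Dropping the last sum gives the perfect trap. Vanishing denominators in Eqs. (10) and (11) are removable, because the underlying integrals are continuous in the parameters.

To derive these formulas, note that $a-b$ and $c=(D_Ba+D_Ab)/D$ are independent. The density of $(a,b)$ is therefore

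$$
g_D(a-b)\,e^{v(a-b)/2D-v^2t/4D}\,g_{D_c}(c-x_c). \tag{13}
$$

In the quadrant $a=\chi y_1$, $b=\chi'y_2$, with $y_3=l$, Eq. (7) contains the integral over the positive octant of

$$
f=\exp\!\Big[-\sum_j\lambda_jy_j/2D\Big]\;g_D\Big(\sum_jy_j\Big)\;g_{D_c}\Big(\sum_je_jy_j-x_c\Big).
$$

The vector $k=(\chi'D_A,-\chi D_B,r)$ satisfies $\sum k_j=\sum k_je_j=0$. Hence

$$
k\cdot\nabla f=-\frac{\gamma r-\chi\chi'vD}{2D}\,f .
$$

Integrating this identity over the octant expresses the triple integral through its three faces, which is Eq. (11).

For Eq. (12), use Eq. (13) in Eq. (8). The ratio $g_D(|a|+|b|)/g_D(a-b)$ equals $e^{-ab/Dt}$ for $ab>0$ and equals $1$ otherwise. The factor $|a|+|b|$ is produced by $-2D(\partial_{\lambda_1}+\partial_{\lambda_2})$.

As a check, take a perfect trap with $D_A=D_B=D_0$ and $v_A=-v_B=v_0$. For $\chi=\chi'$ the integral over $y-y'$ in Eq. (9) is elementary. With $z_\pm=(x\pm v_0t)/\sqrt{4D_0t}$ we get

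$$
\frac n{n_0}=\frac12+\frac12\operatorname{erf}z_+\operatorname{erf}z_--\frac1{2v_0}\sqrt{\frac{D_0}{\pi t}}\left[e^{-z_-^2}\operatorname{erf}z_+-e^{-z_+^2}\operatorname{erf}z_-\right]. \tag{14}
$$

This is Eq. (10) of Ref. [2], except that its arXiv version prints $+2/v_0$ in place of $-1/(2v_0)$. The printed coefficient would give $n>n_0$ at $x=0$ for small $v_0$, where Eq. (14) tends to $1/2-1/\pi$.

Equation (7) is symmetric in $a$ and $b$, which is the exchange symmetry between the species noted in Ref. [2]. An imperfect impenetrable trap breaks it. By Eq. (8), the density at the origin vanishes for motionless particles, but not for a motionless trap.

## V. Nearest neighbor distance

Take $v>0$. Let $Q(x)$ be the limit, as $t\to\infty$, of the probability that no particle lies within distance $x$ ahead of the trap. We first treat the impenetrable trap with any $\gamma\in(0,\infty]$, which includes the perfect trap of Ref. [2]. The conditional Poisson property and Eqs. (3) and (5) give

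$$
Q(x)=\langle e^{-n_0F}\rangle,\qquad F=\langle(x-M)_++m\mathbf 1_{M\le x}\rangle_A . \tag{15}
$$

The approximation of Refs. [2,3] replaces $F$ by its mean. It predicts a decay proportional to $e^{-n_0x}$ for all parameters. We shall see that this fails once $n_0$ reaches

$$
\mu=v/D_B .
$$

We use Williams' path decomposition [12,13], in the following form. Let $Z(s)$ and $Z(-s)$, $s\ge0$, be independent copies of the modulus of a three-dimensional Brownian motion started at the origin, with diffusivity $D_B$ and a drift of magnitude $v$. Let $T_h$ be the last time at which $Z(-s)=h$. The maximum $h$ of $Y$ is exponential with rate $\mu$. If it is attained at time $T$, the path $h-Y(T+s)$, $s\ge-T$, can be realized as $Z(s)$, $s\ge-T_h$, with $Z$ independent of $h$. For fixed $h$, $T_h$ has the law of the first passage time to $h$ of a Brownian motion with diffusivity $D_B$ and drift $v$.

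Let $\widetilde W$ be an independent two-sided Brownian motion with diffusivity $D_A$, representing $W(T)-W(T+s)$. Then

$$
M=h-\widetilde W(-T_h)+\Delta_h,\qquad \Delta_h=\sup_{s\ge-T_h}[\widetilde W(s)-Z(s)]\ge0 . \tag{16}
$$

As $h\to\infty$, $\Delta_h$ increases to the supremum $\Delta$ over all $s$. Define

$$
\bar\Delta=\langle\Delta\rangle_A,\qquad K=\langle e^{\mu\bar\Delta}\rangle .
$$

The constant $K$ depends only on $D_A/D_B$, by Brownian scaling.

Our result is the following, where $\sim$ means that the ratio tends to one as $x\to\infty$:

$$
Q(x)\sim\left\langle e^{n_0\langle M\rangle_A}\right\rangle e^{-n_0(x+m)}\qquad(n_0<\mu), \tag{17}
$$

$$
Q(x)\sim K\mu x\,e^{-\mu(x+m)}\qquad(n_0=\mu), \tag{18}
$$

$$
Q(x)\sim K\mu\sqrt{\frac{2\pi\sigma_0}{\kappa}}\exp\!\left[-\mu(x+m)-\kappa\sigma_0+\frac{\kappa z_*D_A}{v}+\frac{\kappa^2D_AD_B}{2v^2}\right]\qquad(n_0>\mu). \tag{19}
$$

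In the last line $\sigma_0=\sqrt{2D_Ax/v}$, $z_*=\Phi^{-1}(\mu/n_0)$ and $\kappa=n_0\varphi(z_*)$. All the constants are finite.

We begin the proof by showing that $\bar\Delta$ has all exponential moments. Projecting on the drift direction gives $Z(s)\ge v|s|+\beta(s)$, with $\beta$ a two-sided Brownian motion. Hence $t_0=\sup\{|s|:Z(s)<v|s|/2\}$ has an exponential tail. Since $Z\ge0$,

$$
\Delta\le\max_{|s|\le t_0}\widetilde W(s)+\sup_s\,[\widetilde W(s)-v|s|/2].
$$

Therefore $\bar\Delta\le C(1+\sqrt{t_0})$, which proves the claim. Here and below, $C$ and $c$ are positive constants.

Now put $y=x-h$ and $\sigma=\sqrt{2D_AT_h}$. Equations (15) and (16) give

$$
Q(x)=\mu e^{-\mu x}\int_{-\infty}^xdy\,\langle e^{\mu y-n_0F}\rangle,\qquad F\ge\psi-\bar\Delta, \tag{20}
$$

where the average is now over $Z$ only, and

$$
\psi=\langle(y+\widetilde W(-T_h))_+\rangle_A=y\,\Phi(y/\sigma)+\sigma\varphi(y/\sigma)\ge y .
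$$

*Case $n_0<\mu$.* We have $x-F=\langle\min(M,x)-m\mathbf 1_{M\le x}\rangle_A$. This tends to $\langle M\rangle_A-m$ and is bounded above by $h+\bar\Delta$. Since $h$ and $\bar\Delta$ are independent and $n_0<\mu$, dominated convergence gives Eq. (17).

*Case $n_0=\mu$.* The region $y<0$ contributes at most $1/\mu$ to the integral in Eq. (20). For $y=zx$ with $0<z<1$, we have $\sigma=O(\sqrt x)$ almost surely, so $F-y\to m-\bar\Delta$. The quantity being averaged is bounded by $e^{\mu\bar\Delta}$. The integral is thus asymptotic to $xKe^{-\mu m}$, which is Eq. (18).

*Case $n_0>\mu$.* Let $p=\mu/n_0$ and $f(z)=z\Phi(z)+\varphi(z)-pz$, so that

$$
\mu y-n_0\psi=-n_0\sigma f(y/\sigma).
$$

The function $f$ is strictly convex and grows linearly at both ends. Its minimum is at $z_*$, where $f(z_*)=f''(z_*)=\varphi(z_*)$. Set $y=z_*\sigma_0+\eta\sqrt{\sigma_0}$, and first keep $\eta$ fixed.

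Almost surely $Z(-s)=vs+\beta(-s)+O(\ln s)$. Evaluating this at $T_h$ gives $T_h=(x-y)/v-\beta(-x/v)/v+o(\sqrt x)$. Hence, in distribution,

$$
\sigma-\sigma_0\to-\frac{z_*D_A}{v}+\frac{\sqrt{D_AD_B}}{v}\,\mathcal N, \tag{21}
$$

with $\mathcal N$ standard normal. The limit is independent of $\bar\Delta$, because $\beta(-x/v)/\sqrt x$ is asymptotically independent of any fixed random variable. Expanding $f$ about $z_*$ gives

$$
n_0\sigma f(y/\sigma)=\kappa\sigma_0+\kappa(\sigma-\sigma_0)+\kappa\eta^2/2+o(1)
$$

in probability.

Next, Eq. (16) gives the identity

$$
F-\psi=\left\langle m\mathbf 1_{y+\widetilde W(-T_h)\ge\Delta_h}-\min\{\Delta_h,(y+\widetilde W(-T_h))_+\}\right\rangle_A .
$$

At fixed $Z$, the standard normal variable $\widetilde W(-T_h)/\sigma$ becomes independent of $\Delta$, while $y/\sigma\to z_*$ and $\Delta_h\uparrow\Delta$. Therefore $F-\psi\to p(m-\bar\Delta)$. Together these limits give

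$$
e^{\kappa\sigma_0+\mu y-n_0F}\to\exp\!\left[\mu(\bar\Delta-m)-\frac{\kappa\eta^2}{2}+\frac{\kappa z_*D_A}{v}-\frac{\kappa\sqrt{D_AD_B}}{v}\mathcal N\right] \tag{22}
$$

in distribution.

We must still justify averaging and integrating this limit. Let $\sigma_1=\sqrt{2D_Ah/v}$. For the first passage law, $(h-vT_h)^2/(2D_BT_h)$ is distributed as $\mathcal N^2$ [14]. It follows that $|\sigma-\sigma_1|$ is stochastically bounded by $2\sqrt{D_AD_B}\,|\mathcal N|/v$, for every $h$. Also,

$$
|\sigma_1-\sigma_0|\le\frac{2D_A|y|}{v\sigma_0}\le C\Big(1+\frac{|\eta|}{\sqrt{\sigma_0}}\Big),\qquad
\sigma_0\,[f(y/\sigma_0)-f(z_*)]\ge c\,(|\eta|-1).
$$

The derivative of $\sigma f(y/\sigma)$ with respect to $\sigma$ is $\varphi(y/\sigma)<1$. Using the inequality in Eq. (20), the left side of Eq. (22) is therefore at most

$$
Ce^{-c|\eta|}\exp\left(n_0\bar\Delta+n_0|\sigma-\sigma_1|\right)
$$

for large $x$. The last factor has uniformly bounded second moment. We may thus average Eq. (22) and integrate it with $dy=\sqrt{\sigma_0}\,d\eta$. This proves Eq. (19).

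The transition has a simple meaning. A gap of length $x$ can be an accident of the initial condition, at cost $e^{-n_0x}$. It can also be swept by a trap that runs ahead and falls back, at cost $e^{-\mu x}$. The term $\kappa\sigma_0\propto\sqrt x$ accounts for the particles that diffuse into the swept region meanwhile.

The change of decay rate persists for the imperfect penetrable trap. Its stationary density at fixed $Y$ is $n_0u(x)$, where

$$
u(x)=\langle e^{-\gamma L}\rangle_A,\qquad L=\int_0^\infty\delta(x+W(s)-Y(s))\,ds .
$$

Since $1-u\le w$, the quantity $e^{n_0x}Q(x)=\langle\exp[n_0\int_0^x(1-u)]\rangle$ increases to a finite limit when $n_0<\mu$. On the other hand, for every $n_0$,

$$
\liminf_{x\to\infty}\frac{\ln Q(x)}{x}\ge-\mu-n_0\left(\frac v{v+\gamma}\right)^2 . \tag{23}
$$

To see this, condition on $h\ge x$, an event of probability $e^{-\mu x}$. Then $Y$ has drift $+v$ until it reaches $x$, and drift $-v$ afterwards. Fix $0<z<1$. The process $zx+W-Y$ first drifts down through zero, and at the switching time it tends to $-\infty$ in probability. It then drifts up through zero.

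A complete passage with drift $\pm v$ accumulates an exponential local time of mean $1/v$. By the strong Markov property the two contributions are asymptotically independent, so the conditional mean of $u(zx)$ tends to $v^2/(v+\gamma)^2$. Jensen's inequality now gives Eq. (23). The tail is therefore exponentially heavier than the approximation of Ref. [2] whenever $n_0>\mu(v+\gamma)^2/[\gamma(\gamma+2v)]$.

## VI. The recoiling trap

We now allow any $\theta\in[0,1)$ in Eq. (2), with finite $\gamma$ and $v>0$. For $\theta>0$ the particles interact through the trap.

The dynamics is well defined. With finitely many particles, Eq. (2) is normal reflection in a convex cone with nonempty interior, for the metric $X^2/\theta+\sum x_i^2/(1-\theta)$. Such a problem has a unique solution for every continuous driving path [15], and we restart it after each absorption.

For the infinite system, note that a particle on the left satisfies $x_i\le y_i+\xi_i$. It cannot touch the trap above the highest point reached by the left free paths. Hence

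$$
\max_{s\le t}X(s)\le\max_{y_i<0,\;s\le t}[y_i+\xi_i(s)]_++\max_{s,s'\le t}|\epsilon(s)-\epsilon(s')|, \tag{24}
$$

and there is a similar lower bound. These bounds are finite and hold for every subsystem. Only finitely many free paths enter the resulting interval before time $t$, so the finite solutions stabilize to a unique infinite one.

We work in the frame moving with velocity $v_A$. There $\epsilon$ has drift $v$ and the $\xi_i$ have none. Define

$$
\alpha=\frac{\theta n_0D}{\gamma},\qquad V=\frac{v}{1+\alpha},\qquad
S(x)=\theta\!\!\sum_{0<y_i\le x}\!\!\zeta_i,\qquad \Pi(x)=\#\{i:0<y_i\le x\}.
$$

Let $\widetilde S(x)=S(x)-\alpha x$, and let $N_{\rm abs}(t)$ be the number of absorbed particles. For every $\eta>0$, almost surely,

$$
X(t)=\frac{\epsilon(t)-\widetilde S(Vt)}{1+\alpha}+O(t^{1/4+\eta}), \tag{25}
$$

$$
N_{\rm abs}(t)=\Pi(Vt)+n_0[X(t)-Vt]+O(t^{1/4+\eta}). \tag{26}
$$

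Thus $X/t\to V$ and $N_{\rm abs}/t\to n_0V$.

The pair $(S,\Pi)$ is a compound Poisson process independent of $\epsilon$. Per unit length, its variances are $2\alpha^2/n_0$ and $n_0$, and its covariance is $\alpha$. By Donsker's theorem, the centered and diffusively rescaled pair $(X,N_{\rm abs})$ converges to a planar Brownian motion. Its covariances per unit time are

$$
\begin{aligned}
C_{XX}&=\frac{2D_B+2\alpha^2V/n_0}{(1+\alpha)^2},\qquad
C_{XN}=\frac{2n_0D_B-\alpha(1-\alpha)V}{(1+\alpha)^2},\\
C_{NN}&=\frac{2n_0^2D_B+n_0V(1+\alpha^2)}{(1+\alpha)^2}.
\end{aligned}\tag{27}
$$

To prove Eqs. (25) and (26), fix a small $\eta$. Put $r=t^{1/2+\eta}$, $r'=t^{1/4+\eta}$ and $n=\lceil t\rceil$. Gaussian and Bernstein tail bounds, with the Borel–Cantelli lemma at integer times, give the following almost surely for large $t$.

(i) Every particle with $|y_i|\le t^2$ has $\zeta_i\le\ln^2t$. On $[0,n]$, its displacement $\xi_i$ is bounded by $r$ and varies by $O(r')$ over time intervals of length $O(r)$. The same holds for $\epsilon(s)-vs$. The free paths of all other particles stay farther than $t^2/2$ from the origin. By Eq. (24) and its counterpart, $|X|=O(t)$ on $[0,t]$, so those particles play no role.

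(ii) For $0\le x\le Ct$, $\widetilde S(x)$ is $O(r)$ and varies by $O(r')$ over intervals of length $O(r)$.

(iii) Uniformly for $Vt/2\le x\le2Vt$,

$$
S_n(x):=\theta\sum_{y_i>0}\zeta_i\mathbf 1_{y_i+\xi_i(n)\le x}=S(x)+O(r').
$$

For (iii), observe that $S_n(x)-S(x)$ is the difference of two compound Poisson sums, over the particles that cross $x$ in each direction. Their mean numbers of terms are $O(\sqrt n)$ and differ by $n_0\langle(\xi(n)-x)_+\rangle=o(1)$. Bernstein's inequality and a union bound give the estimate at integer $x$. Monotonicity and (ii) extend it to all $x$. The analogues of (ii) and (iii) hold for $\Pi$.

Write $X=\epsilon-I_++I_-$, where $I_\pm=\theta\sum_{\pm y_i>0}\ell_i$. For $y_i>0$, Skorokhod's formula gives

$$
\ell_i(t)=\min\Big\{\zeta_i,\frac{(H_i(t)-y_i)_+}{1-\theta}\Big\},\qquad H_i(t)=\max_{s\le t}[X(s)-\xi_i(s)] .
$$

So particle $i$ is untouched if $y_i>H_i(t)$, and is absorbed if $y_i+\zeta_i\le H_i(t)$. Let $X^*$ be the maximum of $X$ on $[0,t]$, attained at time $\tau$. Since $I_-$ is nondecreasing,

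$$
0\le X^*-X(t)\le\epsilon(\tau)-\epsilon(t)+I_+(t)-I_+(\tau). \tag{28}
$$

We first obtain a rough estimate. By (i), $X^*-r\le H_i(\tau)\le H_i(t)\le X^*+r$. Hence

$$
S(X^*-2r)\le I_+(\tau)\le I_+(t)\le S(X^*+r).
$$

By (ii), both $I_+(\tau)$ and $I_+(t)$ equal $\alpha X^*+O(r)$. Since $v>0$, Eq. (28) gives $X^*-X(t)=O(r)$. Therefore

$$
(1+\alpha)X(t)=vt+I_-(t)+O(r).
$$

As $I_-\ge0$, we have $X(t)\ge Vt-O(r)$. The left particles stay below $r$, so contacts from the left cease after a finite time. Thus $I_-$ is bounded and $X(t)=Vt+O(r)$.

We now refine the estimate. Uniformly in $s\le t$ and in the relevant $i$, we have $X(s)-\xi_i(s)=Vs+O(r)$. The maxima defining $X^*$ and $H_i(t)$ are therefore attained within a time $O(r)$ of $t$. In that interval $\xi_i(s)=\xi_i(n)+O(r')$, so both $H_i(\tau)$ and $H_i(t)$ equal $X^*-\xi_i(n)+O(r')$. Consequently

$$
S_n(X^*-Cr')\le I_+(\tau)\le I_+(t)\le S_n(X^*+Cr').
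$$

By (ii) and (iii), both bounds equal $S(X^*)+O(r')$. Equation (28) now gives $X^*-X(t)=O(r')$, and hence

$$
I_+(t)=\alpha X(t)+\widetilde S(Vt)+O(r').
$$

Substitution in $X=\epsilon-I_++I_-$ proves Eq. (25). The same bounds with the weights $\theta\zeta_i$ replaced by $1$ prove Eq. (26), since only finitely many particles are absorbed from the left.

For hard-core collisions $\alpha=n_0D_B/\gamma$, and

$$
V=\frac{\gamma v}{\gamma+n_0D_B}. \tag{29}
$$

The particle diffusivity drops out of both Eq. (27) and Eq. (29). The absorption rate $n_0V$ saturates at $\gamma v/D_B$ in a dense gas, whereas the rate $n_0\gamma v/(\gamma+v)$ of the penetrable trap [2] is linear in the density. The diffusion coefficient of the trap is $C_{XX}/2=D_B[1+\alpha(v/\gamma-2)+O(\alpha^2)]$. A dilute gas thus increases it when $v>2\gamma$.

## VII. Conclusions

We have obtained the laboratory density around a biased mobile trap in closed form, for penetrable and impenetrable traps and for all parameters.

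The mean density does not determine the statistics near the trap. The typical and mean depletion profiles have different decay lengths. For perfect and impenetrable traps the nearest neighbor tail decays at the rate $\min(n_0,v/D_B)$, and we have found its full asymptotics in each regime.

When the impenetrable trap recoils, each particle exerts a fixed random total push before it is absorbed. This fact determines the velocity and the Gaussian fluctuations exactly.

Some questions remain open. The constant $K$ and the prefactor in Eq. (17) are Brownian averages that we have not evaluated. For the imperfect penetrable trap we have only bounded the location of the transition. With recoil, we have not found the microscopic density profile or treated the case $v=0$.
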